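# The Complexity of Online Manipulation of Instant-Runoff Elections with Few Candidates

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

When voters are unweighted and candidates are few, manipulation is usually easy: integer programming gives fixed-parameter algorithms for the standard voting rules. We show that this fails badly when voters vote in sequence. In the online model of Hemaspaandra, Hemaspaandra, and Rothe, an unweighted instant-runoff election with $m$ candidates can simulate an alternating counter machine of size $2^{\Omega(m)}$.

It follows that online manipulation with $n$ voters is PSPACE-complete already for $m\le\log_2 n$, and is AW[∗]-hard in the parameter $m$. Under the exponential time hypothesis, the optimal running time for fixed $m$ is $n^{2^{\Theta(m)}}$. For a constant number of candidates and vote counts written in binary, the problem is EXPTIME-complete. It is thus unconditionally intractable, even on average over a samplable distribution. Whether the coalition can succeed in some member of a linearly growing family of such elections is undecidable.

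**Keywords:** computational complexity, computational social choice, instant runoff, online manipulation, parameterized complexity, undecidability

## 1. INTRODUCTION

Bartholdi, Tovey, and Trick [2] proposed computational hardness as a defense against strategic voting. A standing objection is that hardness results need either many candidates or weighted voters [7], and political elections have neither. Instant runoff voting (IRV, or single-winner STV) is a good example. It is NP-hard to manipulate [1], but a coalition can find a manipulation in time $m!$ times a polynomial [6]. For fixed $m$, Lenstra's algorithm [20] solves the problem in time polynomial in the *logarithm* of the number of voters.

Hemaspaandra, Hemaspaandra, and Rothe [13] introduced online manipulation. Voters vote in a known order, and a coalition that sees the past votes must reach its goal whatever the later nonmanipulators do. They proved PSPACE-completeness for a purpose-built rule that reads a formula from a candidate's name. Their hardness results for natural rules use weights and stay within $\mathrm{P}^{\mathrm{NP}}$ or assert only NP- or coNP-hardness. They named typical-case complexity as the next question.

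We show that sequential voting makes IRV computationally universal, with no weights and a constant number of candidates. Our main theorem (Theorem 2) turns any alternating counter machine into an IRV election whose number of candidates is logarithmic in the size of the machine. We derive the following.

- Online manipulation of IRV is PSPACE-complete with logarithmically many candidates. It is not fixed-parameter tractable in $m$ unless FPT = AW[∗]. Under the exponential time hypothesis (ETH), the exponent of $n$ must grow exponentially with $m$, which matches dynamic programming (Theorem 8).
- With a constant number of candidates, the succinct problem is EXPTIME-complete and hard on average, and its asymptotic version is undecidable (Theorem 9).

To our knowledge, Theorem 9 gives the first unconditional superpolynomial lower bound, and the first undecidability result, for manipulating a voting rule in real use.

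The difficulty is that IRV is anonymous. The count cannot tell who cast a ballot or when, and every voter may cast any of the $m!$ ballots. So the order of a computation, and the legality of its steps, must be enforced through totals alone. We arrange that after any illegal move the other side can keep one total out of range until the election ends. The last voters then steer the eliminations toward the round that inspects that total.

*Related Work.*
Fixed-parameter algorithms for few candidates go back to Lenstra's theorem; see [9, 17], the first of which also treats binary vote counts. Known hardness for few candidates comes from extra structure, such as weights [7] or bundles of voters [3]. Closest to our question is the work of Koutecký and Talmon [18]. They solve multi-round campaigning games in fixed-parameter time when the number of rounds is also a parameter. Our results show that, for online manipulation, the number of candidates alone does not suffice.

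Xia and Conitzer [26] solve sequential voting games by dynamic programming over compiled profiles [5], and our upper bound is their method. Online control and bribery are studied in [14, 15]; the former asks for PSPACE-completeness results for natural systems. Stable Voting has recently been shown PSPACE-complete [8], but there the winner problem itself is hard.

We borrow several ideas. Steering an IRV count by deciding close eliminations is due to Bartholdi and Orlin [1]. Lemma 5 is a quantitative form of results of Falmagne [10] and Saari [23], and we prove it by Fiorini's flow method [11]. Letting one player claim the outcome of a zero test and the other challenge it is standard in counter games. Games on integer vectors are known to be universal [19, 22], but in those results the reduction chooses the available moves.

## 2. PRELIMINARIES

*Elections.*
A ballot is a total order on a set $C$ of $m$ candidates, and a profile is a multiset of ballots. When $S\subseteq C$ is the set of remaining candidates, a ballot *counts for* its highest-ranked member of $S$. We write $t_P(S,c)$ for the number of ballots of the profile $P$ that count for $c$. In each round, IRV eliminates a candidate with the lowest tally, and the last remaining candidate wins. Ties are broken by a fixed priority order; our proofs work for every such order.

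*Online Manipulation.*
An instance of online-IRV-UCM [13] gives the ballots already cast, the order of the remaining voters, and which of them are manipulators. The next voter is a manipulator. The instance also gives the coalition's preference order and a candidate $d$. The question is whether the manipulators, each seeing all earlier ballots, can guarantee a winner they like at least as much as $d$. We write $n$ for the total number of voters.

In our constructions $d$ is the coalition's favorite, and the winner is always $d$ or one rival $e$. Hence our lower bounds also hold for the destructive problem. We view an instance as a game between *Coalition* (she), who casts the manipulators' ballots, and *Opponent* (he), who casts the others.

The *alternating order of length $N$* has $N$ manipulators, with one nonmanipulator between each consecutive two, followed by $4N+1$ nonmanipulators. A *succinct instance* uses this order and gives $N$ and the multiplicities of the past ballots in binary.

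*Complexity-Theoretic Background.*
Let $\mathrm{E}=\mathrm{DTIME}(2^{O(\nu)})$, where $\nu$ is the input length. Alternating polynomial time is PSPACE, and alternating linear space is E [4]. ETH states that, for some $\delta>0$, 3SAT with $v$ variables cannot be solved in time $2^{\delta v}$ times a polynomial [16]. Deciding whether a graph satisfies a first-order sentence $\varphi$, with parameter $|\varphi|$, is complete for AW[∗], a class that contains every W[$t$] (see [12]).

**PROPOSITION 1.** *online-IRV-UCM can be solved in time $(n+1)^{2^{O(m)}}$ times a polynomial.*

PROOF. A position is determined by its tallies $t(S,c)$. So there are at most $(n+1)^{m2^m}$ positions, each with $m!$ moves. Apply backward induction. □

## 3. OUR MODEL OF COMPUTATION

We pass from machines to elections through two intermediate games.

*Counter Machines.*
An *alternating counter machine* $\mathcal M$ has finitely many states and $D\ge1$ counters holding nonnegative integers. Its size $|\mathcal M|$ is the number of states plus $D$. It starts with counter values $a_1,\dots,a_D$ and runs alongside an infinite bit *stream* $\xi_1\xi_2\cdots$ with $\xi_1=0$. Each state accepts, rejects, or carries one of these one-step instructions:

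- Increment counter $i$ and go to a given state.
- Test counter $i$: if it is zero, go to one given state; otherwise decrement it and go to another.
- Branch to one of two given states. The branch is existential, universal, or decided by $\xi_t$, where $t$ is the number of the current step.

The start state is not a universal branch. The machine *accepts within $T$ steps* if the existential choices can force acceptance after at most $T$ steps. It *accepts* if this holds for some $T$.

*Token Games.*
A token game has a finite set $Q$ of colored vertices, a start vertex $q_0$, and successor sets $\Delta(q,\eta,\beta)\subseteq Q$ for bits $\eta,\beta$. It also has a word $\eta_1\cdots\eta_R$ with $\eta_1=0$, and a capacity $\mathrm{cap}(j)\le R$ for each color $j$.

In step $t$, Opponent announces a bit $\beta$, which is $0$ when $t=1$. Coalition then moves the token from its vertex $q$ to a vertex in $\Delta(q,\eta_t,\beta)$. She wins if she makes all $R$ moves and enters each color $j$ at most $\mathrm{cap}(j)$ times.

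*Credit Games.*
A credit game has a set $\Lambda$ of *items* and two more items $w_0,w_1$; put $\Lambda^+=\Lambda\cup\{w_0,w_1\}$. Each $v\in\Lambda$ has an initial *credit* $\mathrm{cr}(v)\in\{0,1,2\}$. Play consists of a given sequence of *blocks* of length 1 or 2, with total length $N$. Each $S\subseteq\Lambda^+$ with $|S|\ge2$ has a *quota* $\mu(S)\in\{0,\dots,N\}$, and $\mu(\{w_0,w_1\})=0$.

In a block of length $\ell$, Opponent announces $\ell$ bits. For each announced bit $\beta$, Coalition then chooses a set $L\subseteq\Lambda^+$ with $L\cap\{w_0,w_1\}=\{w_\beta\}$. The first block has length 1 and its bit is $0$. Choosing $L$ raises by one the credit of every item of $\Lambda\cap L$, and lowers by one the credit of every other item of $\Lambda$. Coalition wins if:

- all credits are nonnegative at the end of every block, and
- each $S$ is contained in at most $\mu(S)$ of her sets.

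## 4. GENERAL RESULTS

**THEOREM 2.** *Given $\mathcal M$, initial values $a_i$, a stream $\xi$, and $T\ge1$, there is an instance of online-IRV-UCM with the following properties.*

1. *If $\mathcal M$ accepts within $T$ steps, it is a yes-instance. If it is a yes-instance, $\mathcal M$ accepts.*
2. *The number of candidates depends only on $\mathcal M$ and is $m=O(\log|\mathcal M|)$. Also $2^m\le n\le|\mathcal M|^{O(1)}(T+\sum_i a_i)$. Given the first $n$ bits of $\xi$, the instance is computable in time polynomial in $n$.*
3. *If $\xi$ is all zeros, the voters come in alternating order. The succinct instance is then computable in time polynomial in $|\mathcal M|$ and the binary lengths of $T$ and the $a_i$.*
4. *If $\xi$ is all zeros, one can also compute profiles $P_0,P_1$ and integers $N_0,N_1$ such that, for every $T\ge1$, the succinct instance with past ballots $P_0+T\cdot P_1$ and length $N_0+TN_1$ satisfies (1).*

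The proof occupies the rest of this section.

**LEMMA 3.** *Given the data of Theorem 2, there is a token game with $O(|\mathcal M|^2)$ vertices and $R=(2D+2)T+\sum_i a_i+1$ steps such that Coalition wins if $\mathcal M$ accepts within $T$ steps, and $\mathcal M$ accepts if Coalition wins. Its colored graph depends only on $\mathcal M$.*

PROOF. Use the colors $0$, $*$, $+i$, $-i$ (for $1\le i\le D$), with respective capacities $2T$, $1$, $T$, $T+a_i$. These sum to $R$, so Coalition can win only by exhausting every capacity exactly. Let the *value* of counter $i$ be $a_i$, plus the number of entries into $+i$, minus the number of entries into $-i$. In a play that she wins, every value ends at zero.

Each state of $\mathcal M$ is a vertex of color $0$. A machine step takes two moves, through an intermediate vertex, and we put $\eta_{2t-1}=\xi_t$ and $\eta_{2t}=0$.

- An increment of counter $i$ passes through a vertex of color $+i$.
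- A branch passes through one of two vertices of color $0$, selected by Coalition, by $\beta$, or by $\eta$.
- At a test of counter $i$, Coalition claims "zero" by entering a vertex of color $0$, or "positive" by entering a vertex of color $-i$. Next, $\beta=0$ leads to the claimed successor state. The bit $\beta=1$ is a *challenge*, and leads to the region $Z_i$ or $Z_i'$, respectively.
- An accepting state leads to the region $Z_0$. A rejecting state has no successors.

Each region has one vertex of each color, is entered at its $*$-vertex, and is never left. All moves inside a region are allowed, including loops, with two exceptions for $i\ge1$. In $Z_i$, the vertex $-i$ can be entered only from $+i$. In $Z_i'$, the vertex $+i$ can be entered only from $-i$. So the value of counter $i$ has no net decrease in $Z_i$ and no net increase in $Z_i'$.

Suppose $\mathcal M$ accepts within $T$ steps. Coalition follows the accepting strategy and makes only true claims. She reaches a region without exceeding a capacity. The unused capacity of $-i$ then exceeds that of $+i$ by the value of counter $i$. In $Z_i$ with $i\ge1$ this value is zero, so she uses $+i,-i$ in pairs. In $Z_i'$ it is nonnegative, so she uses $-i,+i$ in pairs and then $-i$ alone. She exhausts all other capacities freely.

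Conversely, let Opponent make arbitrary universal choices and challenge only the first false claim. After a false "zero," the value is positive and cannot end at zero in $Z_i$. After a false "positive," it is $-1$ and cannot end at zero in $Z_i'$. So a winning strategy makes no false claim against this play. Since it must enter color $*$, it reaches an accepting state. □

The next lemma stores the token's position in the credits. The word $\eta$ is stored in the block lengths, and so eventually in the order of the voters.

**LEMMA 4.** *Every token game has the same winner as a credit game with $O(\log|Q|)$ items and $N\le4R$. If the word is all zeros, all blocks have length 1 and $N=2R$.*

PROOF. Give the vertices distinct codes $\langle q\rangle\in\{\pm1\}^k$, with $k=O(\log|Q|)$, such that a fixed nonempty set of coordinates encodes the color. We use $2k+3$ *positions*: two clocks, one mailbox, and two registers $A,B$ of $k$ positions each. Each position $p$ has two items, $(p,+)$ and $(p,-)$. A sign vector on the positions is identified with the set containing the corresponding item of each position.

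The *level* of $p$ is the credit of $(p,+)$. Initially the two credits of a clock sum to 1, and those of any other position sum to 2. Let $\mathrm{rest}(q)$ be the following assignment of levels: both clocks $0$, mailbox $0$, register $A$ at $\mathbf1+\langle q\rangle$, and register $B$ at $\mathbf1$. The game starts at $\mathrm{rest}(q_0)$.

A *card* is one of the following sign vectors together with an item $w_\beta$.

| Card | Clocks | Mailbox | $A$ | $B$ | Condition |
|---|---|---|---|---|---|
| move | $+,+$ | $(-1)^\eta$ | $-\langle q\rangle$ | $\langle q'\rangle$ | $q'\in\Delta(q,\eta,\beta)$ |
| copy | $-,-$ | $-$ | $\langle q\rangle$ | $-\langle q\rangle$ | any $q,\beta$ |
| read | $+,-$ | $+$ | $\mathbf1$ | $\mathbf1$ | any $\beta$ |
| read | $-,+$ | $+$ | $-\mathbf1$ | $-\mathbf1$ | any $\beta$ |

A set contained in no card has quota $0$. Let $X$ consist of the $+$ items of the two clocks. Among the sets contained in cards, $X$ has quota $R$, and $X$ together with the code of color $j$ in register $B$ has quota $\mathrm{cap}(j)$. All other quotas are $N$.

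Step $t$ of the token game becomes a *read block* of length 2, present only if $\eta_t=1$, followed by a *move block* and a *copy block* of length 1.

Suppose Coalition wins the token game. From $\mathrm{rest}(q)$, she plays the two read cards in the read block, if there is one. Their only net effect is to raise the mailbox to 2. She then plays the move card for her move to $q'$, followed by the copy card for $q'$. Credits are nonnegative after each block, she arrives at $\mathrm{rest}(q')$, and all quotas are respected.

Conversely, consider any play of the credit game that she wins. Each of her sets is contained in a card, so the total credit of a position never rises.

*Every set but possibly the last is a whole card.* Otherwise some position is omitted, and its total credit falls to at most zero. Before the last block both its credits must then be zero. The last set omits at least one of its two items, whose credit becomes negative.

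So, before the last block, levels at block ends lie in $\{0,1\}$ for clocks and in $\{0,1,2\}$ elsewhere. By parity, both clocks are at $0$ before each move block and at $1$ after it. Thus each move block uses a move card, and these $R$ cards exhaust the quota of $X$. In a read block each clock goes up once and down once, and neither card contains $X$. So the block consists of the two read cards.

Now suppose step $t$ starts at $\mathrm{rest}(q)$. Before the move block the mailbox is at $2\eta_t$ and $A$ is at $\mathbf1+\langle q\rangle$. These levels force the signs $(-1)^{\eta_t}$ and $-\langle q\rangle$. So the card names a legal successor $q'$ for the announced bit, and it leaves $B$ at $\mathbf1+\langle q'\rangle$. If $t<R$, the next card is forced to be the copy card for $q'$, which gives $\mathrm{rest}(q')$.

By induction her move cards form a legal play of the token game, and the color quotas enforce the capacities. A winning strategy therefore transfers, taking Opponent's bits outside move blocks to be $0$. □

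Past ballots can prescribe the tallies on all subsets of the candidates at once. The proof of this is deferred to the appendix.

**LEMMA 5.** *For $c\in S\subseteq C$, let $\tau(S,c)$ be integers of absolute value at most $H$, where $H\ge1$ is an integer and $\sum_{c\in S}\tau(S,c)=0$ for each $S$. There is a profile $P$ with $2^m\le|P|\le8^mH$ and*
$$t_P(S,c)=|P|/|S|+\tau(S,c)\qquad\text{for all }c\in S\subseteq C.$$
*Its multiplicities are computable in time $2^{O(m)}(1+\log H)^{O(1)}$.*

**LEMMA 6.** *Every credit game has the same winner as an instance of online-IRV-UCM with $m=2|\Lambda|+15$ and $2^m\le n=O(8^mN)$. If all blocks have length 1, the instance has the alternating order of length $N$.*

PROOF. *Candidates and voters.* The candidates are:

- the core $K=\{d,e,b,g,c_1,c_2\}$;
- a guard $g'$;
- the members $y_1,\dots,y_p$ of $U=\Lambda^+\cup\{f_0,f_1\}$;
- selectors $s_1,\dots,s_p$.

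After a profile $P$, defined below, come the *late* voters. A block of length $\ell$ contributes $\ell$ nonmanipulators followed by $\ell$ manipulators. The election ends with a *final run* of $F=4N+1$ nonmanipulators.

A *standard ballot with bit $\beta$* begins $f_\beta>g$. The first late voter has already cast a standard ballot with bit $0$, so the current voter is a manipulator. Including that ballot, Opponent casts $N+F$ late ballots, and Coalition casts $N$. In any round, $\#x$ denotes the number of late ballots that count for $x$.

*Programming a round.* We obtain $P$ from Lemma 5 by choosing $\tau(S,\cdot)$ separately for each remaining set $S$. Let $H_0=12N+3$.

- To force the elimination of $x$, put $\tau(S,x)=-H_0$.
- For $|\theta|\le5N+1$, we can stage the duel "$x'$ is eliminated if $\#x-\#x'\ge\theta$, and $x$ is eliminated otherwise." Put $\tau(S,x)=-H_0$ and $\tau(S,x')=-H_0+\theta$. Subtract one more from the latter if $x'$ would survive a tie with $x$.
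- In the same way $x$ can face two rivals, each with its own threshold. Then $x$ is eliminated if both inequalities fail, and otherwise a rival is.

One further candidate receives the positive value that makes the sum zero, and the rest receive $0$. There are only $6N+1$ late ballots, so none of these other candidates can be eliminated in that round. On sets not mentioned below, $\tau=0$. All values are $O(N)$, which gives the bound on $n$.

*The count.* It has three phases.

**Selection.** For $i=1,\dots,p$ in turn, $y_i$ is eliminated if $\#s_i-\#y_i\ge2N+1$, and $s_i$ is eliminated otherwise. In the first case $s_i$ is eliminated by force in the next round. This leaves $K\cup\{g'\}\cup Y$ for some $Y\subseteq U$.

**Test.** Call $Y$ a *quota set* if $Y\subseteq\Lambda^+$ and $|Y|\ge2$. For a quota set there is first a *guard round*. If $\#g'-\#g\ge1-F$, then $g$ is eliminated and the test is passed at once. Otherwise $g'$ is eliminated. For any other $Y$, the guard $g'$ is eliminated by force. On $K\cup Y$ we then stage the following duel.

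| Test | $Y$ | Passed if and only if |
|---|---|---|
| regularity | $\emptyset$ | $\#b-\#g\ge-F$ |
| bit | $\{w_\beta,f_0,f_1\}$ | $\#b-\#f_\beta\ge-F$ |
| credit | $\{v\}$, $v\in\Lambda$ | $\#b-\#c_1\ge\theta_1$ or $\#b-\#c_2\ge\theta_2$ |
| quota | a quota set | $\#g-\#b\ge N+F-\mu(Y)$ |

Here $\theta_1,\theta_2$ are integers that differ by at most one and satisfy
$$\theta_1+\theta_2=N-F-\mathrm{cr}(v)+1.$$
Every other $Y$ passes by default, with no duel.

**Verdict.** We eliminate $e$ if the test was passed and $d$ if it was not. We then eliminate everyone but the survivor of these two.

Each of these instructions depends only on the remaining set. During selection, the set shows the current index and whether $y_i$ is gone. After a test, it shows $Y$ and the loser of the duel. The one exception is $K\cup\{w_\beta,f_{1-\beta}\}$, which arises both from a passed bit test and from a default pass, so its verdict is unambiguous. Hence $\tau$ is well defined, and $d$ wins exactly when the selected test is passed.

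*Opponent can select any $Y$.* He starts each ballot of the final run with the selectors $s_i$ for which $y_i\notin Y$, in increasing order of $i$. He ranks the other selectors last.

If $y_i\notin Y$, then in the $i$th selection duel $\#s_i-\#y_i\ge F-2N=2N+1$. If $y_i\in Y$, then $\#s_i\le2N$. So $Y$ is selected. All selectors are gone before the test, so they do not affect it, and we ignore them below.

*If Coalition wins the credit game, she wins the election.* Call a ballot of Opponent *tame* if it ranks $g$ first within $K$. Its bit is $0$ if it ranks $f_0$ above $f_1$, and is $1$ otherwise.

As long as all his ballots are tame, she feeds their bits to her winning strategy. She plays each resulting set $L$ as the ballot
$$g'>(\Lambda^+\setminus L)>b>\text{everyone else}.$$
From the first block containing a ballot that is not tame, she *switches* to using $L=\Lambda^+$ in every ballot. We check that every test is passed.

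*Regularity.* We have $\#b\ge N$ and $\#g\le N+F$.

*Bit.* Each ballot before the final run that counts for $f_\beta$ has bit $\beta$. She answers it with a set containing $w_\beta$, and that ballot counts for $b$. So $\#b-\#f_\beta\ge-F$.

*Credit.* Suppose she plays $t$ sets before switching ($t=N$ if she never switches), and $x$ of them contain $v$. Then $\mathrm{cr}(v)+2x-t\ge0$ and $\#b\ge x+N-t$. Neither her ballots nor tame ballots count for $c_1$ or $c_2$, so $\#c_1+\#c_2\le N-t+F$. Therefore
$$2\,\#b-\#c_1-\#c_2\ \ge\ 2x-t+N-F\ \ge\ \theta_1+\theta_2-1.$$
If both inequalities of the test failed, the left side would be at most $\theta_1+\theta_2-2$.

*Quota.* All her ballots count for $g'$ in the guard round. So she passes there unless all $N+F$ of Opponent's ballots count for $g$. In that case they are all tame, and she never switched. In the next round $\#g=N+F$, and $\#b$ is the number of her sets that contain $Y$. This number is at most $\mu(Y)$.

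*If Opponent wins the credit game, he wins the election.* Call a ballot of Coalition *regular* if it ranks $b$ first within $K$. Its *set* consists of the items of $\Lambda^+$ ranked below $b$.

We first record one fact. Suppose all his ballots are standard, all hers are regular, and more than $\mu(Y)$ of her sets contain the quota set $Y$. Then selecting $Y$ wins for him. Indeed, the guard round has $\#g'-\#g\le-F$, and the next round has $\#g=N+F$ and $\#b>\mu(Y)$.

He casts standard ballots with the bits given by his winning strategy. After each block he acts on the first of the following cases that applies.

1. *One of her ballots is not regular.* He continues with standard ballots and selects $\emptyset$. Then $\#g\ge N+F$ and $\#b\le N-1$, so the test fails.

2. *One of her sets contains both $w_0$ and $w_1$.* He continues with standard ballots. If she ever casts an irregular ballot, he selects $\emptyset$. Otherwise he selects $\{w_0,w_1\}$, whose quota is zero.

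3. *For some $\beta$, the block has more bits equal to $\beta$ than sets containing $w_\beta$.* In the bit test for $\beta$, the ballots cast so far give $\#b-\#f_\beta\le-1$. He casts only standard ballots with bit $\beta$ from now on and selects that test. He has $F$ more ballots left than she has, so the difference ends at most $-F-1$.

If none of these three cases applies, her sets form a legal reply in the credit game.

4. *The credit of some $v$ is negative.* Suppose $t$ sets have been played, and $x$ of them contain $v$, so that $\mathrm{cr}(v)+2x-t\le-1$. In the credit test for $v$, her ballots will give $b$ at most $x+N-t$ votes, and his will give $b$ none. For $j=1,2$, put $r_j=x+N-t-\theta_j+1$. Then
$$r_1+r_2=\bigl(\mathrm{cr}(v)+2x-t+1\bigr)+(N-t+F)\le N-t+F.$$
Since $|r_1-r_2|\le1$, the same bound holds for $\max(r_1,0)+\max(r_2,0)$. He has $N-t+F$ ballots left. He ranks $c_j$ first on $\max(r_j,0)$ of them, makes the rest standard, and selects $\{v\}$. Both inequalities of the test fail.

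If no case ever applies, the credit game has been played to its end with nonnegative credits. His strategy wins it, so some quota is exceeded. He makes the final run standard and selects that set. □

**Proof of Theorem 2.** Compose Lemmas 3, 4, and 6. This gives (1), (2), and (3).

For (4), note that $R$, $N=2R$, $F$, $H_0$, and all quotas are affine functions of $T$ with integer coefficients. So are $\theta_1$ and $\theta_2$, taken as the floor and ceiling of half their sum, because $N$ is even. Thus $\tau=\tau_0+T\tau_1$, where each of $\tau_0,\tau_1$ sums to zero on every set. Apply Lemma 5 to them separately to get $P_0$ and $P_1$. The profile $P_0+T\cdot P_1$ realizes $\tau$. Finally, add the first late ballot to $P_0$. □

## 5. RESULTS FOR FEW CANDIDATES

We use the usual simulation of tapes by counters, with the tape divided among many counters so that their values stay small. The proof is in the appendix.

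**LEMMA 7.** *Fix an alternating Turing machine with a binary work tape and a read-only input tape. For each $D\ge1$, one can construct in time polynomial in $D$ a counter machine of size $O(D)$ with the following property. Suppose the Turing machine uses at most $z$ cells on input $x$. Given a periodic stream encoding $x$, and initial values $O(2^{z/D})$ encoding the work tape, the counter machine simulates each of its steps in $O(|x|+2^{z/D})$ steps. If there is no input tape, the stream may be all zeros.*

**THEOREM 8.**

1. *online-IRV-UCM is PSPACE-complete, even on instances with $m\le\log_2n$.*
2. *It is AW[∗]-hard when parameterized by $m$.*
3. *Assuming ETH, there is an $\varepsilon>0$ such that, for every sufficiently large $m$, its restriction to at most $m$ candidates cannot be solved in time $O(n^{2^{\varepsilon m}})$.*

PROOF. In each part we apply Lemma 7 and then Theorem 2, with $T$ a bound on the length of the simulation.

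(1) Membership is [13, Theorem 3]. For hardness, take an alternating machine that decides QBF in polynomial time and in polynomial space $z$. Put $D=z$. The size of the counter machine, its initial values, and $T$ are all polynomial. Hence so is $n$, and Theorem 2 gives $2^m\le n$.

(2) Let $x$ encode a graph and a first-order sentence $\varphi$. An alternating machine evaluates $\varphi$ in polynomial time and space $z=O(|\varphi|\log|x|)$, storing one vertex per variable. Put $D=|\varphi|$. Then $2^{z/D}$ is polynomial in $|x|$, so the reduction runs in polynomial time. It produces $m=O(\log|\varphi|)$ candidates.

(3) A nondeterministic machine decides a 3CNF formula $x$ with $v$ variables in polynomial time and space $v+O(\log|x|)$. For large $m$, Theorem 2 lets us take $D=2^{\Omega(m)}$ while using at most $m$ candidates. For this fixed $D$, we have $n\le2^{v/D}|x|^{O(1)}$.

Let $\gamma_0$ be the absolute constant exponent of the construction time in Theorem 2. An $O(n^\gamma)$ algorithm for the election problem decides 3SAT in time $2^{\max(\gamma,\gamma_0)v/D}$ times a polynomial. Under ETH, $\max(\gamma,\gamma_0)>\delta D$. For large $m$ this gives $\gamma\ge2^{\Omega(m)}$. □

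Together with Proposition 1, part (3) determines the optimal exponent of $n$ to be $2^{\Theta(m)}$.

The same bounds apply to computing the backward-induction winner of the Stackelberg voting game [26] for IRV from a given position. Let the manipulators rank $d$ first and $e$ last, and let the other remaining voters do the reverse. Only $d$ or $e$ can win, so the backward-induction winner is $d$ exactly on our yes-instances.

## 6. RESULTS FOR A CONSTANT NUMBER OF CANDIDATES

The next theorem needs no complexity assumption.

**THEOREM 9.** *There is a constant $m_0$ such that the following hold for succinct instances of online-IRV-UCM with at most $m_0$ candidates.*

1. *The problem is EXPTIME-complete.*
2. *There are distributions $\mathcal D_\nu$ on instances of length $O(\nu)$, samplable in time polynomial in $\nu$, on which every deterministic algorithm limited to $2^{\nu/2}$ steps is correct with probability at most $1/2+o(1)$.*
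3. *Given profiles $P_0,P_1$ and integers $N_0,N_1$, it is undecidable whether the instance with past ballots $P_0+T\cdot P_1$ and length $N_0+TN_1$ is a yes-instance for some $T\ge1$. The same holds with "for all sufficiently large $T$."*

PROOF. Each part uses one fixed counter machine, and we let $m_0$ be the largest of the three resulting numbers of candidates.

Let $A\in\mathrm E$. It is accepted by an alternating machine that receives its length-$\nu$ input on its work tape and uses space $O(\nu)$. When this machine accepts, it does so within $2^{O(\nu)}$ steps. Apply Lemma 7 with $D=1$ and the zero stream, and then Theorem 2(3) with $T=2^{O(\nu)}$. This reduces $A$ in polynomial time to succinct instances with a constant number of candidates. These instances have length $O(\nu)$.

(1) By padding, E contains an EXPTIME-complete language. Membership follows from Proposition 1.

(2) We use a diagonalization in the style of Wilber [25]. Run each of the first $\nu$ deterministic algorithms for $2^\nu$ steps on every $x\in\{0,1\}^\nu$. Record the answers as $\alpha_j(x)\in\{\pm1\}$, with $+1$ as the default.

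Choose signs $A(x)$ in lexicographic order, each time minimizing
$$\sum_{j\le\nu}\Bigl(\sum_{x'\le x}A(x')\alpha_j(x')\Bigr)^2.$$
A random sign would increase this quantity by $\nu$ in expectation, so the chosen sign increases it by at most $\nu$. Hence each $\alpha_j$ agrees with $A$ on at most a fraction $1/2+\sqrt{\nu2^{-\nu}}$ of the strings. The language defined by these signs is in E.

Let $\mathcal D_\nu$ be the image of the uniform distribution under the reduction above. For large $\nu$, the reduction followed by any fixed algorithm limited to $2^{\nu/2}$ steps is one of the algorithms just considered.

(3) There is a fixed deterministic counter machine for which acceptance from given initial values is undecidable [21]. Apply Theorem 2(4). If the machine accepts, all sufficiently large $T$ give yes-instances. If it does not accept, no $T$ does. □

## 7. CONCLUSIONS AND OPEN QUESTIONS

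With a constant number of candidates and binary vote counts, ordinary coalitional manipulation of IRV is in P. Letting the same unweighted voters vote in sequence makes it EXPTIME-complete. When voters are listed one by one, the problem is polynomial for each fixed number of candidates, but under ETH the degree of the polynomial is exponential in that number.

The results have limits. The unconditional bound is exponential in the length of the succinct description, and that length is logarithmic in the number of voters. The distribution in Theorem 9(2) is artificial, so it does not conflict with experiments that find IRV easy to manipulate on common random models [24]. Our elections also rely on exact vote counts.

We leave three questions open. What is the least possible $m_0$? Does the hardness survive random noise in the past ballots? And is online manipulation fixed-parameter tractable in the number of candidates for scoring rules, where there are no eliminations to steer?

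## APPENDIX. DEFERRED PROOFS

**Proof of Lemma 5.** Consider the digraph on the subsets of $C$ with an arc $(V,c)$ from $V$ to $V\setminus\{c\}$ for each $c\in V$. Ballots correspond to paths from $C$ to $\emptyset$, by deleting candidates from the top down. A ballot counts for $c$ in $S$ exactly when its path uses an arc $(V,c)$ with $V\supseteq S$.

Let $\lambda=\mathrm{lcm}(1,\dots,m)$, so that $\lambda\le4^m$, and put $n_0=2^mH\lambda$. It suffices to find a nonnegative integer flow $\phi$ of value $n_0$ from $C$ to $\emptyset$ with
$$\sum_{V\supseteq S}\phi(V,c)=n_0/|S|+\tau(S,c).$$
Such a flow decomposes greedily into at most $m2^m$ paths with integer multiplicities, and these form the profile.

Spread $n_0$ units evenly over all $m!$ paths. The resulting flow $\phi_0$ gives the sums $n_0/|S|$. It carries $n_0/\bigl(k\binom mk\bigr)$ on each arc leaving a set of size $k$. Since
$$\frac1{k\binom mk}=\int_0^1u^{k-1}(1-u)^{m-k}\,du=\sum_{j=0}^{m-k}\frac{(-1)^j\binom{m-k}j}{k+j},$$
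the number $k\binom mk$ divides $\lambda$. So $\phi_0$ is integral and is at least $2^mH$ on every arc.

Now define
$$\psi(V,c)=\sum_{W\supseteq V}(-1)^{|W\setminus V|}\,\tau(W,c).$$
Then $|\psi|\le2^mH$, and Möbius inversion gives $\sum_{V\supseteq S}\psi(V,c)=\tau(S,c)$.

Fix a nonempty $S$. No arc enters the family $\{V:V\supseteq S\}$, and the arcs leaving it are the $(V,c)$ with $V\supseteq S$ and $c\in S$. So the net outflows of $\psi$ at the members of this family sum to $\sum_{c\in S}\tau(S,c)=0$. By downward induction on $|S|$, the net outflow at every nonempty set is zero. Thus $\psi$ is a circulation, and $\phi=\phi_0+\psi$ is the required flow. ❑ Lemma 5

**Proof of Lemma 7.** Cut the work tape into $D$ segments of $h=\lceil z/D\rceil$ cells. Store each segment as two bit stacks, holding its parts on the two sides of the head. For a segment not containing the head, one stack is empty. A stack is a counter whose binary expansion is a leading $1$ followed by the stack's contents.

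Pushing, popping, and testing for emptiness amount to doubling, halving, and comparing with $1$. With a scratch counter, each takes $O(2^h)$ steps. The finite control stores the Turing machine's state and the index of the current segment. So $O(D)$ states and counters suffice. Existential and universal choices are copied directly.

Take the input $x=x_1\cdots x_\nu$ in a self-delimiting binary encoding, and keep the position $i$ of the input head in a counter. The stream repeats the word
$$0\,1\,1\;\,0\,x_1\;\,0\,x_2\;\cdots\;0\,x_\nu .$$
Two consecutive ones occur only at the marker near the start of this word.

To fetch $x_i$, the machine copies $i-1$ into a scratch counter and reads the stream until it has seen two consecutive ones. It then works in pairs of steps. The first step of each pair tests and decrements the scratch counter. The second step idles, unless the counter was found to be zero, in which case it reads the stream. The bit it reads is $x_i$. A fetch takes $O(\nu)$ steps. ❑ Lemma 7
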